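# A SHORT PROOF OF THE BRUMER–KRAMER THEOREM ON SMALL DIVISION FIELDS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fontaine [Fo] showed that every non-zero abelian variety over $\mathbb Q$ has a prime of bad reduction. The next case to consider is that of a semistable variety with a single bad prime, such as $J_0(p)$. Although division fields tend to be large, the Eisenstein factors of $J_0(p)$ studied by Mazur [Ma] have some very small ones. Brumer and Kramer found that a small division field already forces the kind of reduction seen in these modular examples.

Let $A/\mathbb Q$ be a semistable abelian variety of dimension $d>0$ whose only bad prime is $p$. The exponent of $p$ in its conductor is the dimension $t$ of the torus in the special fiber of its Néron model at $p$. The reduction is *totally toroidal* if $t=d$. As in [BK2], let $\ell\ne p$ be a prime and put $H=\mathrm{Gal}(\mathbb Q(A[\ell])/\mathbb Q(\boldsymbol\mu_\ell))$.

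**Theorem 1.1** ([BK2, Thm. 1.1]). *If $\ell=2$ or $3$ and $H$ is nilpotent, then $t=d$. Furthermore, $p\equiv1\bmod 8$ when $\ell=2$, and $p\equiv 1\bmod 3$ when $\ell=3$.*

Our proof studies the $\mathbb Z_\ell$-algebra $R$ spanned by the Galois action, rather than the varieties isogenous to $A$. Under left multiplication, $R/\ell R$ is itself a Galois module that is finite flat at $\ell$ and killed by $\ell$. A Kummer computation and Nakayama's lemma then show that $R$ is generated by an inertia element $\sigma$ at $p$ and a complex conjugation $c$. It follows that $\sigma$ and $c$ have no common eigenvector in the Tate module, and a count of dimensions gives $t=d$.

The proof in [BK2] relies on Fontaine's ramification bound, Faltings' finiteness theorem, the behavior of component groups under isogeny and duality, and Raynaud's vector space schemes. None of these enters our proof of Theorem 1.1.

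Related results were later obtained from extensions of group schemes. Schoof's method [Sch, Props. 3.1, 4.1] leads to $p\equiv\pm1$ modulo $8$ or $9$. For varieties with suitable endomorphism rings, the conductor bound of [BK3, §5], which again uses Faltings' theorem, gives these congruences and $t=d$. Neither result decides the sign. The case $\ell=2$ of Theorem 1.1 reappears in [BK4].

The same two generators give a quick proof of the other theorem announced in [BK2]. Call a member of a $\mathbb Q$-isogeny class *$\ell$-maximal* if the $\ell$-part of its geometric component group at $p$ has the largest order occurring in the class.

**Theorem 1.2** ([BK2, Thm. 1.4]). *Let $\ell=2$ or $3$. Suppose that $\mathbb Q(B[\ell])\subseteq\mathbb Q(\boldsymbol\mu_{2\ell})$ for every $\ell$-maximal $B$ isogenous to $A$. Then $A$ is isogenous to $E^d$, where $E$ is an elliptic curve of conductor $p$ with a rational point of order $\ell$.*

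These are the curves classified by Neumann [Ne] and Setzer [Sz] for $\ell=2$ and by Miyawaki [Mi] for $\ell=3$.

Section 3 contains the Kummer computation. We pass to the algebra $R$ in section 4 and prove Theorem 1.1 in section 5. Section 6, the only one to use Faltings' theorems, proves Theorem 1.2 and shows that the simple varieties in Theorem 1.1 are of $\mathrm{GL}_2$-type.

## 2. Acknowledgments

The choice of generators and the decomposition (5.1) are due to Brumer and Kramer. Proposition 3.2 is a version of [BK2, Lem. 3.6], proved here without ramification bounds by a Kummer calculation of the kind found in [Sch, §4]. Proposition 4.2 replaces the lifting lemma [BK2, Lem. 4.6]. The device of viewing a quotient of a group algebra as a finite flat module occurs in the work of Wake and Wang-Erickson [WW]. The Frattini argument at 2 in section 5 is standard; compare [BK5, §2]. The use of Faltings' theorem and the tangent space in section 6 follows [BK2, Thm. 6.10]. None of the results just credited is assumed below.

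## 3. Controlling modules of exponent $\ell$

From now on $\ell=2$ or $3$. Let $\zeta$ be a root of unity of order $4$ or $3$ respectively, and set
$$F=\mathbb Q(\zeta)=\mathbb Q(\boldsymbol\mu_{2\ell}),\qquad \pi=1-\zeta .$$
Then $\mathbb Z[\zeta]$ is a principal ideal domain with units $\pm\zeta^a$, and $(\pi^2)=(\ell)$.

Fix places of $\overline{\mathbb Q}$ over $\ell$ and $p$. Write $\mathcal D_p\supset\mathcal I_p$ for the decomposition and inertia groups at $p$, and choose $\sigma\in\mathcal I_p$ mapping to a topological generator of the maximal pro-$\ell$ quotient of $\mathcal I_p$. Let $\mathcal O$ be the ring of integers of $\mathbb Q_\ell^{\rm nr}$. The field $k=\mathbb Q_\ell^{\rm nr}(\zeta)$ has uniformizer $\pi$ and ring of integers $\mathcal O\oplus\mathcal O\pi$.

By a *group scheme* we mean a finite flat commutative group scheme over $\mathbb Z_\ell$. Besides the connected-étale sequence, we use two standard facts (see [Ta]).

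(G1) By schematic closure, a filtration of the Galois module of a group scheme comes from a filtration by closed flat subgroup schemes.

(G2) If a group scheme has order $\ell$, then it or its Cartier dual is étale. Indeed, its Oort–Tate parameters [TO] satisfy $\mathrm{ord}_\ell(ab)=1$, so one of them is a unit.

**Lemma 3.1.** *Let $\mathcal W$ be a group scheme whose Galois module $W$ has all its composition factors of order $\ell$.*

(i) *The Cartier dual of the connected component $\mathcal W^0$ is étale.*

(ii) *If $\ell W=0$, the points of $W$ are defined over $k(u^{1/\ell}: u\in\mathcal O^\times)$.*

*Proof.* By (G1), $\mathcal W^0$ is filtered by connected group schemes of order $\ell$. Their duals are étale by (G2), and an extension of étale group schemes is étale. This proves (i).

For (ii), extend the base to the strictly henselian ring $\mathcal O$. Then $\mathcal W^0\simeq\boldsymbol\mu_\ell^{\,r}$ and $\mathcal W/\mathcal W^0$ is constant, so $\mathcal W$ is a disjoint union of $\boldsymbol\mu_\ell^{\,r}$-torsors. Over a local ring, such a torsor is given by equations $X_j^\ell=u_j$ with units $u_j$. □

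Call a finite $\ell$-primary $G_{\mathbb Q}$-module $W$ *small* if:

(W1) $F(W)/F$ is an $\ell$-extension unramified outside $\ell p$;

(W2) as a $G_{\mathbb Q_\ell}$-module, $W$ is the module of points of a group scheme.

Finite direct sums of small modules are small, and so are their subquotients, by (G1). The composition factors of a small module have order $\ell$, because the normal $\ell$-subgroup $\mathrm{Gal}(F(W)/F)$ acts trivially on them and $[F:\mathbb Q]=2$.

**Proposition 3.2.** *Let $W$ be small and killed by $\ell$, and let $\tau\in G_{\mathbb Q}$ act non-trivially on $F$. Then $\sigma$ and $\tau$ generate $\mathrm{Gal}(F(W)/\mathbb Q)$.*

*Proof.* It suffices to show that $\sigma$ and $\tau\sigma\tau^{-1}$ generate the $\ell$-group $\mathrm{Gal}(F(W)/F)$. If not, both fix a cyclic extension $K/F$ of degree $\ell$ inside $F(W)$. Since $\tau$ permutes the primes of $F$ over $p$ transitively, $K/F$ is unramified at all of them, and hence outside $\pi$. As $-1$ is an $\ell^{\rm th}$ power in $F$, we may write
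$$K=F(x^{1/\ell}),\qquad x=\zeta^a\pi^b,\qquad 0\le a,b<\ell .$$

Lemma 3.1(ii) and Kummer theory over $k$ give $x=uy^\ell$ with $u\in\mathcal O^\times$ and $y\in k^\times$. Comparing valuations, we find that $b=0$ and that $y$ is a unit, say $y=y_0+y_1\pi$ with $y_0,y_1\in\mathcal O$. Because $\ell$ divides $\pi^2$,
$$1-a\pi\equiv\zeta^a=uy^\ell\equiv uy_0^\ell \pmod \ell .$$
The coefficient of $\pi$ shows that $a=0$. Thus $K=F$, a contradiction. □

## 4. Two generators for the action on the Tate module

Assume the hypotheses of Theorem 1.1. Put $T=\mathbb T_\ell(A)$ and $V=T\otimes\mathbb Q_\ell$. We recall two classical properties of $V$.

(A1) (Grothendieck [Gro, §§2, 3].) The group $\mathcal I_p$ acts on $V$ through its maximal pro-$\ell$ quotient. The operator $N=\sigma-1$ has rank $t$ and satisfies $N^2=0$.

(A2) (Weil.) If $q\nmid \ell p$ is prime, then $V$ is unramified at $q$ and the eigenvalues of $\mathrm{Frob}_q$ have absolute value $\sqrt q$. In particular, neither $1$ nor $q$ is an eigenvalue.

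**Lemma 4.1.** *The group $H$ is an $\ell$-group and each $A[\ell^n]$ is small.*

*Proof.* If the nilpotent group $H$ is not an $\ell$-group, it has a quotient of prime order different from $\ell$. The corresponding cyclic extension of $\mathbb Q(\boldsymbol\mu_\ell)$ is tame at $\ell$, and it is unramified outside $\ell\infty$ by (A1) and (A2). This is impossible, since the ray class groups of $\mathbb Q$ modulo $2\infty$ and of $\mathbb Q(\sqrt{-3})$ modulo $\sqrt{-3}$ are trivial.

Now (W1) holds because $\mathbb Q(A[\ell^n])/\mathbb Q(A[\ell])$ is an $\ell$-extension, and (W2) holds because $A$ has good reduction at $\ell$. □

We enlarge $T$ to
$$\Lambda=T\oplus\mathbb Z_\ell\oplus\mathbb Z_\ell(1).$$
Each $\Lambda/\ell^n\Lambda=A[\ell^n]\oplus\mathbb Z/\ell^n\oplus\boldsymbol\mu_{\ell^n}$ is small. Let $R$ be the $\mathbb Z_\ell$-span of the image of $G_{\mathbb Q}$ in $S=\mathrm{End}_{\mathbb Z_\ell}(\Lambda)$.

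**Proposition 4.2.** *If $\tau\in G_{\mathbb Q}$ acts non-trivially on $F$, then $\sigma$ and $\tau$ generate $R$ as a $\mathbb Z_\ell$-algebra. In particular, a $\mathbb Z_\ell$-submodule of $V$ stable under $\sigma$ and $\tau$ is stable under $G_{\mathbb Q}$.*

*Proof.* Let $G_{\mathbb Q}$ act on $S$ by left multiplication. Then $S$ is a direct sum of copies of $\Lambda$, so $S/\ell^nS$ is small. For large $n$ we have $R\cap\ell^nS\subseteq\ell R$. Hence $R/\ell R$ is a subquotient of $S/\ell^nS$ and is small.

By Proposition 3.2, each $g\in G_{\mathbb Q}$ acts on $R/\ell R$ as some product $w$ of non-negative powers of $\sigma$ and $\tau$. Applying both to $1\in R/\ell R$ gives $g\equiv w\bmod\ell R$. Thus the subalgebra $R_0$ generated by $\sigma$ and $\tau$ satisfies $R=R_0+\ell R$. Since $R$ is a finitely generated $\mathbb Z_\ell$-module, $R=R_0$ by Nakayama's lemma. □

Let $c\in G_{\mathbb Q}$ be a complex conjugation and put $M=V^{\mathcal I_p}=\ker N$.

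**Corollary 4.3.** *We have $M\cap cM=0$. Hence $M$ contains no non-zero $G_{\mathbb Q}$-stable subspace.*

*Proof.* Fix a prime $q\nmid\ell p$. By Proposition 4.2, there is a non-commutative polynomial $f$ over $\mathbb Z_\ell$ such that $\mathrm{Frob}_q=f(\sigma,c)$ on $\Lambda$. On the summands $\mathbb Z_\ell$ and $\mathbb Z_\ell(1)$, this identity reads
$$f(1,1)=1,\qquad f(1,-1)=q .$$
If $M\cap cM\neq0$, the involution $c$ has an eigenvector $v$ in it. Then $\sigma v=v$ and $cv=\pm v$, so $\mathrm{Frob}_q\,v=f(1,\pm1)\,v$ equals $v$ or $qv$. This contradicts (A2). □

## 5. The decomposition groups and the proof of Theorem 1.1

**Proof of Theorem 1.1.** By (A1), $\dim M=2d-t$, while Corollary 4.3 gives $\dim M\le d$. Since $t\le d$, we conclude that $t=d$ and
$$V=M\oplus cM. \tag{5.1}$$

Suppose that $p$ is inert in $F$. We may then take $\tau\in\mathcal D_p$ in Proposition 4.2. But $\mathcal D_p$ normalizes $\mathcal I_p$ and so stabilizes $M$. Hence $M$ is $G_{\mathbb Q}$-stable, contrary to Corollary 4.3. Therefore $p$ splits in $F$. This means that $p\equiv1\bmod 3$ if $\ell=3$ and $p\equiv1\bmod4$ if $\ell=2$.

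It remains to exclude $p\equiv5\bmod8$ when $\ell=2$. Here $G_\infty=\mathrm{Gal}(\mathbb Q(A[2^\infty])/\mathbb Q)$ is a pro-$2$ group, by Lemma 4.1. A proper closed subgroup therefore fixes a quadratic field unramified outside $2p\infty$, that is, a field $\mathbb Q(\sqrt m)$ with $m\in\{-1,\pm2,\pm p,\pm2p\}$. When $p\equiv 5\bmod 8$, no such $m$ is a square in $\mathbb Q_2$. So the decomposition group at $2$ is all of $G_\infty$.

Let $V^0\subseteq V$ be the rational Tate module of the connected part of $A[2^\infty]$ over $\mathbb Z_2$. It is non-zero, because multiplication by $2$ is inseparable in characteristic $2$. By Lemma 3.1(i), $G_{\mathbb Q_2}$ acts on $V^0$ by the cyclotomic twist of an unramified representation, and so through an abelian group. Consequently $G_\infty$ stabilizes $V^0$ and acts on it through an abelian group.

Now $\sigma$ is conjugate to $\sigma^p$ in $G_\infty$, by a Frobenius element at $p$. Hence $\sigma^{p-1}=1+(p-1)N$ is trivial on $V^0$. This puts $V^0$ inside $M$, contrary to Corollary 4.3. □

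## 6. Powers of elliptic curves and endomorphisms

We need two further results. If $B$ is isogenous to $A$, regard $T_B=\mathbb T_\ell(B)$ as a $G_{\mathbb Q}$-stable lattice in $V$. Every stable lattice arises in this way.

(A3) (Grothendieck [Gro, §11].) The $\ell$-part of the geometric component group of $B$ at $p$ has the same order $\phi(B)$ as the torsion subgroup of $T_B/NT_B$.

(A4) (Faltings [Fa]; see also [Za].) The isogeny class of $A$ contains finitely many isomorphism classes, $V$ is semisimple, and $\mathrm{End}_{\mathbb Q}(A)\otimes\mathbb Q_\ell=\mathrm{End}_{G_{\mathbb Q}}(V)$.

Under the hypotheses of Theorem 1.1, put
$$z=Nc+cN\in\mathrm{End}(T).$$
Since $N^2=0$ and $c^2=1$, the operator $z$ commutes with $N$ and $c$, and hence with $G_{\mathbb Q}$ by Proposition 4.2. For $x\in M$ we have
$$Nx=0,\qquad N(cx)=zx. \tag{6.1}$$
By (5.1), $z$ is invertible on $M$ and $NV=M$.

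**Proof of Theorem 1.2.** By (A4), we may assume that $A$ is $\ell$-maximal. Then $|H|\le2$, so the preceding results apply.

Let $B$ be isogenous to $A$ and put $X=T_B\cap M$. Then $NT_B\supseteq N(cX)=zX$, and (A3) gives
$$\phi(B)=[X:NT_B]\le[X:zX]=\ell^{\,\mathrm{ord}_\ell\det(z|M)}.$$
The right side does not depend on $B$.

Conversely, let $X$ be any $z$-stable lattice in $M$. By (6.1) and Proposition 4.2, the lattice $X\oplus cX$ is $G_{\mathbb Q}$-stable. It is therefore some $T_B$, and $NT_B=zX$. Thus $B$ attains the bound and is $\ell$-maximal. By hypothesis $\sigma$ is trivial on $B[\ell]$, whence $zX\subseteq\ell X$.

Given $x\ne0$ in $M$, apply this to $X=\mathbb Z_\ell[z]x+\ell^n(T\cap M)$ and let $n\to\infty$. We obtain $zx\in\ell\,\mathbb Z_\ell[z]x$. Since $z$ is integral over $\mathbb Z_\ell$, the module $\mathbb Z_\ell[z]x$ has a basis $x,zx,\dots,z^{r-1}x$, and so $r=1$. Every non-zero vector of $M$ is thus an eigenvector, and $z$ is a scalar on $M$.

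It follows from (5.1) and (6.1) that restriction to $M$ identifies the commutant of $N$ and $c$ with $\mathrm{End}(M)\simeq \mathrm{Mat}_d(\mathbb Q_\ell)$. By Proposition 4.2 and (A4), $\mathrm{End}_{\mathbb Q}(A)\otimes\mathbb Q$ is a central simple $\mathbb Q$-algebra of dimension $d^2$. It acts on the $d$-dimensional $\mathbb Q$-vector space $\mathrm{Lie}(A)$, so it is $\mathrm{Mat}_d(\mathbb Q)$. Hence $A$ is isogenous to $E^d$ for an elliptic curve $E$, necessarily of conductor $p$.

Finally, the two composition factors of $E[\ell]$ are characters of $\mathrm{Gal}(F/\mathbb Q)$ whose product is the mod-$\ell$ cyclotomic character. One of them is therefore trivial, and $E$ or an $\ell$-isogenous curve has a rational point of order $\ell$. □

Even when $z$ is not a scalar, it accounts for many endomorphisms.

**Proposition 6.2.** *If $A$ satisfies the hypotheses of Theorem 1.1 and is $\mathbb Q$-simple, then $D=\mathrm{End}_{\mathbb Q}(A)\otimes\mathbb Q$ is a number field of degree $d$.*

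*Proof.* On a simple summand of $V\otimes\overline{\mathbb Q}_\ell$, the operator $z$ is a scalar and $N$ kills some $x\neq0$. By (6.1) and Proposition 4.2, the vectors $x$ and $cx$ span that summand.

Suppose that the division algebra $D$ has dimension $m^2$ over its center, and that the center has degree $e$ over $\mathbb Q$. By (A4), $V\otimes\overline{\mathbb Q}_\ell$ is a direct sum of $em$ simple modules, so $2d\le 2em$. On the other hand, $em^2$ divides $d$ because $D$ acts on $\mathrm{Lie}(A)$. Hence $m=1$ and $e=d$. □

For example, the simple threefold $J_0(41)$ has a $2$-division field of $2$-power degree and real multiplication by a cubic field [BK2, §6]. The proposition also shows that the case $\mathrm{End}_{\mathbb Q}(A)=\mathbb Z$ considered in [BK4] occurs only for elliptic curves.

## References

[BK2] A. Brumer and K. Kramer, Semistable abelian varieties with small division fields, in *Galois Theory and Modular Forms*, Kluwer (2003), 13–38; arXiv:math/0207309.

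[BK3] A. Brumer and K. Kramer, Paramodular abelian varieties of odd conductor, *Trans. Amer. Math. Soc.* 366 (2014), 2463–2516; arXiv:1004.4699.

[BK4] A. Brumer and K. Kramer, Prosaic abelian varieties bad at one prime, arXiv:2305.11026. (Cited only for the statements in its abstract.)

[BK5] A. Brumer and K. Kramer, Fields with no everywhere good abelian varieties, arXiv:2603.17708.

[Fa] G. Faltings, Endlichkeitssätze für abelsche Varietäten über Zahlkörpern, *Invent. Math.* 73 (1983), 349–366.

[Fo] J.-M. Fontaine, Il n'y a pas de variété abélienne sur $\mathbb Z$, *Invent. Math.* 81 (1985), 515–538.

[Gro] A. Grothendieck, Modèles de Néron et monodromie, SGA 7, Exp. IX, Lecture Notes in Math. 288, Springer (1972).

[Ma] B. Mazur, Modular curves and the Eisenstein ideal, *Publ. Math. IHÉS* 47 (1977), 33–186.

[Mi] I. Miyawaki, Elliptic curves of prime power conductor with $\mathbb Q$-rational points of finite order, *Osaka J. Math.* 10 (1973), 309–323.

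[Ne] O. Neumann, Elliptische Kurven mit vorgeschriebenem Reduktionsverhalten II, *Math. Nachr.* 56 (1973), 269–280.

[Sch] R. Schoof, Abelian varieties over $\mathbb Q$ with bad reduction in one prime only, *Compositio Math.* 141 (2005), 847–868. Numbering as in arXiv:math/0502356.

[Sz] B. Setzer, Elliptic curves of prime conductor, *J. London Math. Soc.* (2) 10 (1975), 367–378.

[Ta] J. Tate, Finite flat group schemes, in *Modular Forms and Fermat's Last Theorem*, Springer (1997), 121–154.

[TO] J. Tate and F. Oort, Group schemes of prime order, *Ann. Sci. École Norm. Sup.* (4) 3 (1970), 1–21.

[WW] P. Wake and C. Wang-Erickson, Deformation conditions for pseudorepresentations, *Forum Math. Sigma* 7 (2019), e20.

[Za] Yu. G. Zarhin, A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction, *Invent. Math.* 79 (1985), 309–321.
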